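\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Stab}{S^2\times S^2}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\sn}{sn}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\title[Sharpness of Rokhlin's genus bound]{Sharpness of Rokhlin's genus bound for classes of composite divisibility}
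\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the minimal genus of a locally flat surface in a homology class of odd divisibility $d$ in a closed simply connected 4-manifold, when $d$ is not a prime power but has a prime power factor larger than $\sqrt d$, and $b^+$ and $b^-$ exceed explicit bounds. This includes every odd $d$ with two prime factors. The answer is the lower bound found by Rokhlin and Hsiang--Szczarba in 1971, subject to the Kervaire--Milnor congruence in genus zero. In manifolds of signature zero we decide exactly which of these classes are represented by spheres, with no assumption on the Betti numbers. The complements of our surfaces have amalgams of triangle groups as fundamental groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}
Throughout, $X$ is a closed, oriented, simply connected topological 4-manifold, and a \emph{surface} in $X$ is closed, connected, oriented and locally flat. Let $x\in H_2(X;\Z)$ be a nonzero class. Its \emph{divisibility} is the positive integer $d$ for which $x/d$ is primitive. Reversing the orientation of $X$ if necessary, we always assume $x\cdot x\geq0$. A classical problem asks for the least genus of a surface representing $x$, and in particular whether $x$ is represented by a sphere.

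\begin{definition*}
The \emph{minimal genus} $g(x)$ is the least genus of a surface representing $x$. The \emph{stabilizing number} $\sn(x)\leq\infty$ is the least $k\geq 0$ for which $x\oplus0$ is represented by a sphere in $X\#k(\Stab)$. A surface is \emph{simple} if its complement has abelian fundamental group. This group is then $\Z/d$, generated by a meridian.
\end{definition*}

There are two classical obstructions. If $x$ is characteristic and is represented by a sphere, then the Kervaire--Milnor congruence \cite{KM} holds, in its topological form \cite{LW90}:
\begin{equation}\label{eq: KM}
\ks(X)\equiv\tfrac18\big(\sigma(X)-x\cdot x\big)\pmod 2 .
\end{equation}
We set $\epsilon(x)=1$ if $x$ is characteristic and \eqref{eq: KM} fails, and $\epsilon(x)=0$ otherwise. Next, for a divisor $r$ of $d$, consider the integers
\[
h_r(x):=\frac{\lfloor r^2/4\rfloor}{r^2}\;x\cdot x,\qquad h(x):=\max\{h_q(x): q\text{ is a prime power dividing }d\},
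\]
where $1$ counts as a prime power. Rokhlin \cite{Ro} and Hsiang--Szczarba \cite{HS} used branched covers to prove that $b_2(X)+2g(x)\geq|\sigma(X)-2h_q(x)|$ for each such $q$ (see \cite{LW97} for the locally flat case). Together the two obstructions give
\begin{equation}\label{eq: lower}
g(x)\geq\max\{\epsilon(x),\,h(x)-b^+(X)\}.
\end{equation}

In the other direction, Lee and Wilczy\'nski \cite{LW90,LW93,LW97} (see also Hambleton--Kreck \cite{HK}) proved that $x$ is represented by a \emph{simple} surface of genus $g$ if and only if
\begin{equation}\label{eq: LW}
g\geq\max\{\epsilon(x),\,h_d(x)-b^+(X)\}.
\end{equation}
They write the signature condition as $b_2(X)+2g\geq\max_{0\leq j<d}|\sigma(X)-2j(d-j)\,x\cdot x/d^2|$, which is equivalent when $x\cdot x\geq0$. Versions for surfaces with boundary were obtained recently in \cite{COP,Pen}.

If $d$ is even or a prime power, or if $x\cdot x=0$, then $h(x)=h_d(x)$ and the problem is solved. In all other cases $h_d(x)-h(x)$ is a positive multiple of $x\cdot x$. Lee and Wilczy\'nski suggested that their computation may nevertheless give the minimal genus for all odd divisibilities \cite{LW97}. Conway, Orson and Pencovitch ask the corresponding question for stabilizing numbers \cite[Section 1.2]{COP}. We show that, in a large range, the correct value is the lower bound \eqref{eq: lower}. Table \ref{table} lists some examples.

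\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & Lower bound \cite{Ro,HS} & Simple spheres \cite{LW93} & All spheres (Section \ref{sec: application})\\ \hline
$15$ & $108$ & $112$ & $108$\\ \hline
$21$ & $216$ & $220$ & $216$\\ \hline
$35$ & $600$ & $612$ & $600$\\ \hline
$105$ & $5400$ & $5512$ & at most $5488$\\ \hline
\end{tabular}
\medskip
\caption{\label{table}The least $k$ for which the class $(d,d,0,\dots,0)$ is represented by a sphere in $\#k(\Stab)$.}
\end{table}

\subsection{Main results}
All of our computations come from the following existence theorem, proved in Section \ref{sec: blocks to surfaces}.

\begin{mainthm}\label{thm: A}
Let $x\in H_2(X;\Z)$ have $x\cdot x>0$ and odd divisibility $d=De$, where $D>e>1$ are coprime. Put $m:=h_d(x)-h_D(x)$ and assume that
\begin{equation}\label{eq: range}
b^+(X)\geq9m,\qquad b^-(X)\geq25m .
\end{equation}
Then $x$ is represented by a surface of genus $g$ for every $g\geq\max\{\epsilon(x),\,h_D(x)-b^+(X)\}$.
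\end{mainthm}

When $D$ is a prime power this meets the lower bound.

\begin{mainthm}\label{thm: B}
Under the hypotheses of Theorem \ref{thm: A}, if $D$ is a prime power, then
\[
g(x)=\max\Big\{\epsilon(x),\ \frac{D^2-1}{4D^2}\,x\cdot x-b^+(X)\Big\}.
\]
\end{mainthm}

Call $d$ \emph{admissible} if it is even or if it is divisible by a prime power $q\geq\sqrt d$. Every integer with at most two distinct prime factors is admissible, and the first integer which is not admissible is $105$. For spheres, the inequality \eqref{eq: lower} already forces $b^+(X)$ to be large, and \eqref{eq: range} can be replaced by a condition on the signature.

\begin{mainthm}\label{thm: C}
Let $x\in H_2(X;\Z)$ have $x\cdot x\geq0$ and admissible divisibility, and assume that
\[
\sigma(X)\leq\max\{4,\ \tfrac{4}{225}\,x\cdot x\}.
\]
Then $x$ is represented by a sphere if and only if $\epsilon(x)=0$ and $b^+(X)\geq h(x)$. Consequently, if $\epsilon(x)=0$, then $\sn(x)=\max\{0,\,h(x)-b^+(X)\}$.
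\end{mainthm}

Theorems \ref{thm: B} and \ref{thm: C} are deduced in Section \ref{sec: application}. There we also see that the class of degree $15$ in $\C P^2$ has stabilizing number exactly $53$, whereas a simple sphere needs $55$ stabilizations. This answers the question of \cite{COP}.

Theorem \ref{thm: A} has two ingredients. In Section \ref{sec: destabilization} we remove $\Stab$ summands from 4-manifolds with cyclic fundamental group. The plan of first solving an embedding problem stably and then destabilizing comes from \cite{LW90,LW93,HK}; we need a version which allows singular intersection forms.

In Section \ref{sec: blocks} we construct the new ingredient, a family of 4-manifolds with fundamental group $\Z/D*\Z/e$ whose twisted signature, at prescribed characters, exceeds their Euler characteristic in absolute value. That characters of composite order can escape the usual signature bounds is familiar from the study of homology cobordisms of lens spaces, see Gilmer--Livingston \cite{GL} and, for constructions in high dimensions, Cappell--Ruberman \cite{CR}.

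\subsection{About the hypotheses}
The constants in \eqref{eq: range} are those given by the proof, and we do not claim that they are optimal. Since $m<h_D(x)/(D^2-1)$, Theorem \ref{thm: B} covers many classes of positive minimal genus. Some condition on the Betti numbers is inherent in the method, because each of the $m$ pieces that we insert in the complement of the surface uses up both positive and negative classes of $X$. In particular, we prove nothing new about definite manifolds. No assumption is made on the parity of the intersection form or on the Kirby--Siebenmann invariant.

\subsection{Open questions}
When $d$ is not admissible, Theorem \ref{thm: A} improves on \eqref{eq: LW} but does not reach \eqref{eq: lower}.

\begin{question}
Does Theorem \ref{thm: C} hold for every divisibility, for instance for $d=105$?
\end{question}

\begin{question}
Is there a smooth surface in a smooth simply connected 4-manifold whose genus is less than $h_d(x)-b^+(X)$?
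\end{question}

\subsection{Notation and conventions}
Manifolds are topological, compact and oriented. We use normal bundles and transversality as provided by \cite[Chapter 9]{FQ}, and $\nu F$ denotes a closed tubular neighborhood of $F$. Two 4-manifolds with the same boundary are \emph{stably homeomorphic} if they become homeomorphic relative to the boundary after connected sums with copies of $\Stab$, possibly in different numbers.

Let $W$ be a 4-manifold with a homomorphism $H_1(W)\to\Z/n$, and let $\omega^n=1$. We write $\C_\omega$ for the local system on which $1\in\Z/n$ acts by $\omega$. The Hermitian intersection form on $H_2(W;\C_\omega)$ has positive and negative indices $b^\pm_\omega(W)$ and signature $\sigma_\omega(W)$. The subscript is omitted when $\omega=1$. These signatures are additive for gluings along closed 3-manifolds and are invariant under bordism over $\Z/n$ relative to the boundary. For closed $W$ we have $\sigma_\omega(W)=\sigma(W)$, because the reduced oriented bordism groups of $B\Z/n$ are torsion.

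A \emph{residue field} $\F$ is a quotient of $\Z[\Z/n]$ by a maximal ideal, regarded as a local system. It is \emph{untwisted} if $\Z/n$ acts trivially on it.

\section{From blocks to surfaces}\label{sec: blocks to surfaces}
In this section we state the two ingredients and deduce Theorem \ref{thm: A} from them. Their proofs are postponed to Sections \ref{sec: destabilization} and \ref{sec: blocks}.

\subsection{The main idea}
Let $d$ be odd. Every $d$-th root of unity $\omega\neq1$ can be written as
\[
\omega=\exp\Big(2\pi i\Big(\frac12\pm\frac{k}{2d}\Big)\Big),\qquad k\text{ odd},\quad1\leq k\leq d-2,
\]
and we call $k$ the \emph{level} of $\omega$. Write $x\cdot x=zd^2$ with $z>0$. The exterior $E$ of a genus $g$ surface representing $x$ has $H_1(E)=\Z/d$, generated by a meridian, and $\chi(E)=b_2(X)+2g$. Novikov additivity and Rokhlin's formula \cite{Ro} (see \cite[Lemma 2.1]{CG}, and \cite{LW90,LW97} for locally flat surfaces) give
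\begin{equation}\label{eq: Rokhlin}
\sigma(E)=\sigma(X)-1,\qquad\sigma_\omega(E)=\sigma(X)-\tfrac z2(d^2-k^2).
\end{equation}
Hence $\frac12(\chi(E)+\sigma_\omega(E))=g+b^+(X)-\frac z4(d^2-k^2)$. For a simple surface this number is $b^+_\omega(E)$, so it cannot be negative.

For the surfaces that we want, it is negative at the levels $k<e$. We shall assemble their exteriors from \emph{blocks}, each contributing $-1$ on an interval of small levels, and from one further piece with cyclic fundamental group. A block also contributes $+1$ at large levels. The convexity of the function $k^2$ is what makes these positive contributions affordable.

\subsection{The two ingredients}

\begin{prop}\label{prop: destab}
Let $n\geq3$ be odd, and let $W$ be a connected 4-manifold with $\pi_1(W)=\Z/n$ and with $c\geq1$ boundary components. Assume that $H_*(\partial W;\C_\omega)=0$ for every $n$-th root of unity $\omega\neq1$. Let $\chi_0$ be an integer such that
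\begin{enumerate}
\item the integers $\chi_0\pm\sigma_\omega(W)$ are even and non-negative for every $n$-th root of unity $\omega\neq1$;
\item $\chi_0+c-2-b_1(\partial W)\geq|\sigma(W)|$;
\item $\chi_0\geq\dim H_1(\partial W;\F)+1$ for every residue field $\F$, and $\chi_0\geq\dim H_1(\partial W;\F)+4$ if $\F$ is untwisted.
\end{enumerate}
Then $W$ is stably homeomorphic to a manifold with Euler characteristic $\chi_0$.
\end{prop}

\begin{prop}\label{prop: blocks}
Let $d=De$ be odd, with $D>e>1$ coprime, and let $\ell$ be odd with $1\leq\ell\leq e-2$. There is a connected spin 4-manifold $G=G_\ell$ with connected boundary $Y$, and an isomorphism $H_1(G)\cong\Z/d$, such that
\begin{enumerate}
\item $\pi_1(G)$ is normally generated by the image of $\pi_1(Y)$;
\item $\chi(G)\leq26$ and $\chi(G)+\sigma(G)=2$;
\item $b_1(Y)=1$, and $\dim H_1(Y;\F)\leq5$ for every residue field $\F$;
\item if $\omega\neq1$ is a $d$-th root of unity of level $k$, then $H_*(Y;\C_\omega)=0$ and
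\[
I_k(G):=\frac{\chi(G)+\sigma_\omega(G)}2=\begin{cases}-1,&k\leq\ell,\\ 0,&\ell<k<2e-\ell,\\ 1,&k\geq2e-\ell.\end{cases}
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thm: A}}
Write $x\cdot x=zd^2$ and $b^\pm=b^\pm(X)$. Then
\[
h_D(x)=\tfrac z4(d^2-e^2),\qquad m=\tfrac z4(e^2-1)\geq2 .
\]
Take $z(\ell+1)$ copies of $G_\ell$ for each odd $\ell\leq e-2$. Since $\ell+1=\frac14((\ell+2)^2-\ell^2)$, for every odd $k\leq e$ exactly $\frac z4(e^2-k^2)$ of these blocks have $\ell\geq k$. In particular there are $m$ blocks in all. Call them $G^1,\dots,G^m$, and call their boundaries $Y^1,\dots,Y^m$.

\begin{lem}\label{lem: parabola}
For every level $k$ we have $\sum_iI_k(G^i)\leq\frac z4(k^2-e^2)$.
\end{lem}
\begin{proof}
If $k\leq e$, the blocks with $\ell\geq k$ contribute $-1$ and the others contribute $0$, so equality holds. If $k>e$, put $k':=\max\{2e-k,1\}$. The blocks with $\ell\geq k'$ contribute $1$ and the others contribute $0$, so the sum is $\frac z4(e^2-k'^2)$. The claim follows because $k+k'\geq2e$ implies $k^2+k'^2\geq2e^2$.
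\end{proof}

\begin{constr}\label{constr: W}
By the theorem of Lee and Wilczy\'nski \eqref{eq: LW}, for $s$ large the class $x\oplus0$ is represented by a simple surface $F$ of genus $g$ in $X\#s(\Stab)$. Let $E$ be its exterior. It satisfies \eqref{eq: Rokhlin}. The fundamental group of the interior connected sum
\[
E\#(-G^1)\#\cdots\#(-G^m)
\]
maps onto $\Z/d$ by the given homomorphisms, with finitely generated kernel. Let $W$ be the result of surgery on circles generating this kernel. If $E$ is spin, we frame the circles so that the spin structures of the summands extend over the surgeries. Thus
\[
\pi_1(W)=\Z/d,\qquad\partial W=\partial E\sqcup\bigsqcup_i(-Y^i),\qquad\sigma_\omega(W)=\sigma_\omega(E)-\sum_i\sigma_\omega(G^i)
\]
for every $d$-th root of unity $\omega$, including $\omega=1$. The manifold $W$ is spin if and only if $E$ is, because a surface on which $w_2$ is nonzero can be made disjoint from the circles.
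\end{constr}

\begin{lem}\label{lem: W'}
The manifold $W$ is stably homeomorphic to a manifold $W'$ with Euler characteristic
\[
\chi_0:=b_2(X)+2g-\sum_i\chi(G^i).
\]
\end{lem}
\begin{proof}
We check the hypotheses of Proposition \ref{prop: destab}. The boundary $\partial E$ is a circle bundle over $F$ with nonzero Euler number, whose fiber generates $\Z/d$. Hence it is $\C_\omega$-acyclic for $\omega\neq1$, and so is $\partial W$.

Let $\omega\neq1$ have level $k$. By \eqref{eq: Rokhlin}, the assumption $g+b^+\geq h_D(x)$ and Lemma \ref{lem: parabola},
\[
\frac{\chi_0+\sigma_\omega(W)}2=g+b^+-\tfrac z4(d^2-k^2)-\sum_iI_k(G^i)\geq\tfrac z4(k^2-e^2)-\sum_iI_k(G^i)\geq0 .
\]
Since $k\leq d-2$ and $d>e^2$, we have $\frac z4(d^2-k^2)\geq z(d-1)\geq2m$. Therefore
\[
\frac{\chi_0-\sigma_\omega(W)}2=g+b^-+\tfrac z4(d^2-k^2)-\sum_i\big(\chi(G^i)-I_k(G^i)\big)\geq25m+2m-27m=0 .
\]
Both quantities are integers, which proves (1).

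We have $c=m+1$ and $b_1(\partial W)=2g+m$, so the left side of (2) is $r:=b_2(X)-1-\sum_i\chi(G^i)$. Also $\sigma(W)=\sigma(X)-1-2m+\sum_i\chi(G^i)$. Thus (2) follows from
\[
\frac{r+\sigma(W)}2=b^+-1-m\geq0,\qquad\frac{r-\sigma(W)}2=b^-+m-\sum_i\chi(G^i)\geq b^--25m\geq0 .
\]

Finally, $\dim H_1(\partial W;\F)\leq2g+1+5m$ for every residue field, while $\chi_0\geq2g+8m$ by \eqref{eq: range}. As $m\geq2$, this gives (3).
\end{proof}

We now put the blocks back, and define
\[
E':=W'\cup G^1\cup\dots\cup G^m,\qquad X':=E'\cup\nu F,\qquad x':=[F]\in H_2(X').
\]
The class $x'$ is represented by a surface of genus $g$. It remains to find a homeomorphism $X'\to X$ taking $x'$ to $x$.

By van Kampen's theorem and Proposition \ref{prop: blocks}(1), the group $\pi_1(E')$ is normally generated by the image of $\pi_1(W')$, hence by a meridian of $F$. So $X'$ is simply connected and $H_1(E')$ is a quotient of $\Z/d$. The homomorphisms from the first homology of the pieces to $\Z/d$ agree on the $Y^i$, so in fact $H_1(E')=\Z/d$. This means that $x'$ has divisibility $d$. Clearly $x'\cdot x'=x\cdot x$, and
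\[
\chi(X')=(2-2g)+\chi_0+\sum_i\chi(G^i)=\chi(X).
\]
By construction, $X'$ is bordant to the disjoint union of $X$ and the doubles of the $G^i$. Doubles are null-bordant, so $\sigma(X')=\sigma(X)$ and $\ks(X')=\ks(X)$.

Next we compare second Stiefel--Whitney classes. The exterior of a surface in a simply connected 4-manifold is spin if and only if the manifold is spin or the surface is characteristic. These two cases exclude each other when the divisibility is odd. If $E$ is not spin, then neither is $W'$ nor $E'$. So $X$ and $X'$ are not spin, and $x$ and $x'$ are not characteristic. If $E$ is spin, then $W'$ has a spin structure which agrees with that of $E$ on $\partial E$ and with that of $G^i$ on $Y^i$. Hence $E'$ is spin. The spin structures of $E$ and $E'$ are unique, because $d$ is odd, and they agree on $\partial\nu F$. If this spin structure extends over $\nu F$, then $X$ and $X'$ are both spin. If it does not, then $x$ and $x'$ are both characteristic.

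The intersection forms of $X$ and $X'$ are therefore indefinite of the same rank, signature and parity, and so they are isometric. The primitive vectors $x/d$ and $x'/d$ have the same square, and either both or neither are characteristic. By a theorem of Wall \cite{Wall}, the isometry group of a unimodular lattice with $b^\pm\geq2$ acts transitively on the primitive vectors with given square and type. So some isometry takes $x'$ to $x$. Since the Kirby--Siebenmann invariants agree, it is induced by a homeomorphism, by Freedman's classification \cite[Theorem 10.1]{FQ}. \qed

\section{Application: minimal genus and spheres}\label{sec: application}

\subsection{Proofs of Theorems \ref{thm: B} and \ref{thm: C}}
\begin{proof}[Proof of Theorem \ref{thm: B}]
Since $D>e$, it is the largest prime power dividing $d$. Hence $h(x)=h_D(x)$, and the genus given by Theorem \ref{thm: A} is the lower bound \eqref{eq: lower}.
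\end{proof}

\begin{lem}\label{lem: range}
Let $x$, $D$, $e$ and $m$ be as in Theorem \ref{thm: A}. If $b^+(X)\geq h_D(x)$ and $\sigma(X)\leq\frac4{225}\,x\cdot x$, then \eqref{eq: range} holds.
\end{lem}
\begin{proof}
The ratio $h_D(x)/m=(D^2-1)e^2/(e^2-1)$ equals $27$ if $(D,e)=(5,3)$, and it exceeds $48$ otherwise. So $b^+(X)\geq27m$. Since $D\geq5$ we have $h_D(x)\geq\frac6{25}\,x\cdot x$, and thus $\sigma(X)\leq\frac2{27}h_D(x)$. It follows that $b^-(X)=b^+(X)-\sigma(X)\geq\frac{25}{27}h_D(x)\geq25m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: C}]
The conditions are necessary by \eqref{eq: lower}. If $d$ is even or a prime power, or if $x\cdot x=0$, they are sufficient by \eqref{eq: LW}. Otherwise let $D$ be the largest prime power dividing $d$, and put $e=d/D$. Then $D$ and $e$ are coprime, and $D>e>1$ by admissibility. As $x\cdot x\geq d^2\geq225$, the hypothesis on the signature reads $\sigma(X)\leq\frac4{225}\,x\cdot x$. Lemma \ref{lem: range} and Theorem \ref{thm: A} now give a sphere. The formula for $\sn(x)$ follows by applying the result to $X\#k(\Stab)$.
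\end{proof}

\subsection{Concrete examples}
The class $(d,d,0,\dots,0)$ in $\#k(\Stab)$ has square $2d^2$, and it is not characteristic when $d$ is odd. The first three rows of Table \ref{table} are instances of Theorem \ref{thm: C}. The last one follows from Lemma \ref{lem: range} and Theorem \ref{thm: A} with $(D,e)=(15,7)$.

\begin{cor}
Let $k<5400$. A nonzero class $x$ in $\#k(\Stab)$ with $x\cdot x\geq0$ is represented by a sphere if and only if $\epsilon(x)=0$ and $h(x)\leq k$.
\end{cor}
\begin{proof}
By Theorem \ref{thm: C} and \eqref{eq: LW}, we may assume that $d$ is not admissible and $x\cdot x>0$. Then $d$ is odd with at least three prime factors, so $d\geq105$ and $d$ has a prime factor which is at least $7$. The form is even, so $h(x)\geq\frac{12}{49}\cdot2\cdot105^2=5400$. Thus $h(x)>k$, and there is no sphere by \eqref{eq: lower}.
\end{proof}

\begin{cor}
The class of degree $15$ in $\C P^2$ is represented by a sphere in $\C P^2\#k(\Stab)$ if and only if $k\geq53$. It is represented by a simple sphere if and only if $k\geq55$.
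\end{cor}
\begin{proof}
The congruence \eqref{eq: KM} holds since $(1-225)/8$ is even. We have $h(x)=54$ and $h_{15}(x)=56$. Apply Theorem \ref{thm: C} and \eqref{eq: LW}.
\end{proof}

Removing a small ball centered on the sphere, we see that the two stabilizing numbers defined in \cite[Section 1.2]{COP} already differ for the unknot.

\section{Destabilization of 4-manifolds with cyclic fundamental group}\label{sec: destabilization}
In this section we prove Proposition \ref{prop: destab}. Let $n\geq3$ be odd, and let $\Lambda=\Z[t]/(t^n-1)$ with the involution $\bar t=t^{-1}$. A \emph{hyperbolic pair} for a Hermitian form $\lambda$ is a pair $u,v$ with $\lambda(u,u)=\lambda(v,v)=0$ and $\lambda(u,v)=1$.

\subsection{Finding a hyperbolic pair}
The next lemma plays the role of the splitting theorem of \cite{LW93}. Its proof is an application of the classical strong approximation method of Eichler and Kneser.

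\begin{lem}\label{lem: pair}
Let $M$ be a finitely generated $\Lambda$-module with a Hermitian form $\lambda$. Assume that
\begin{enumerate}
\item the form on $M\otimes_\Lambda\C_\omega$ takes both signs, for every $n$-th root of unity $\omega$;
\item the Gram matrix of a generating set of $M$ has rank at least $3$ modulo every maximal ideal of $\Lambda$, and rank at least $5$ modulo $(2,t-1)$.
\end{enumerate}
Then $M$ contains a hyperbolic pair.
\end{lem}
\begin{proof}
Dividing by the radical, we may assume that $M$ is a lattice in the nonsingular space $M_\Q=M\otimes\Q$. This space splits as $\bigoplus_{r\mid n}M_r$, where $M_1$ is a quadratic space over $\Q$ and, for $r>1$, $M_r$ is a Hermitian space over the CM field $\Q(\zeta_r)$. By (2) we have $\dim M_1\geq5$ and $\dim M_r\geq3$.

\textbf{Step 1:} \emph{$M\otimes\Z_p$ contains a hyperbolic pair for every prime $p$.} The ring $\Lambda\otimes\Z_p$ is a product of rings $R$ with involution, each of which is either a complete local ring or a product of two such rings exchanged by the involution. It is enough to treat each $M\otimes_\Lambda R$.

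Suppose first that $R$ is the factor $\Z_2$ on which $t=1$. By (2), the lattice $M\otimes_\Lambda R$ has a unimodular summand of rank at least $5$, and such a lattice contains a hyperbolic pair \cite[93:18]{OM}.

In every other case there is $\theta\in R$ with $\theta+\bar\theta=1$. Indeed, we can take $\theta=\frac12$ if $p$ is odd. If $p=2$, then $t$ is a nontrivial root of unity of odd order in each local factor of $R$, so $t-t^{-1}$ is a unit and we take $\theta=t/(t-t^{-1})$. Let $\mathfrak r$ be the Jacobson radical of $R$. Modulo $\mathfrak r$, the form has rank at least $3$. It is a symmetric form over a finite field of odd characteristic, or a Hermitian form over a finite field with nontrivial involution, or a Hermitian form over a product of two exchanged fields. In each case it contains a hyperbolic pair. Lift this pair to $u,v$, and rescale $v$ so that $\lambda(u,v)=1$. Then $a:=\lambda(u,u)$ lies in $\mathfrak r$, and
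\[
\lambda(u-\theta av,\,u-\theta av)=\theta\bar\theta a^2\lambda(v,v).
\]
Repeating this replacement and the rescaling, we converge to a pair with $\lambda(u,u)=0$ and $\lambda(u,v)=1$. Then $u$ and $v-\theta\lambda(v,v)u$ form a hyperbolic pair.

\textbf{Step 2:} \emph{$M_\Q$ contains a hyperbolic pair $u_0,v_0$.} On each $M_r$, the function $\lambda(u,u)$ is a quadratic form in at least five variables over the maximal real subfield of $\Q(\zeta_r)$. By (1) it is indefinite at every real place. It is therefore isotropic, by the Hasse--Minkowski theorem, and $M_r$ contains a hyperbolic pair.

\textbf{Step 3:} \emph{Approximation.} Consider the algebraic group over $\Q$
\[
\mathbf G=\operatorname{Spin}(M_1)\times\prod_{r>1}\operatorname{SU}(M_r),
\]
with scalars restricted to $\Q$. It is semisimple and simply connected, and by (1) none of its $\Q$-simple factors has a compact group of real points. By the strong approximation theorem \cite[Theorem 7.12]{PR}, $\mathbf G(\Q)$ is dense in the group of finite adelic points of $\mathbf G$.

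For each prime $p$, the set
\[
O_p:=\{\gamma\in\mathbf G(\Q_p):\gamma u_0,\gamma v_0\in M\otimes\Z_p\}
\]
is open. It is also nonempty. Indeed, by Witt's theorem some isometry of $M\otimes\Q_p$ takes $u_0,v_0$ to the pair found in Step 1. The orthogonal complement of $u_0,v_0$ has dimension at least $3$ in $M_1$ and at least $1$ in the other $M_r$. Its isometries thus realize all possible determinants and, in $M_1\otimes\Q_p$, all spinor norms \cite[91:6]{OM}. So the isometry can be corrected to one which comes from $\mathbf G(\Q_p)$.

For almost all $p$ the vectors $u_0,v_0$ lie in $M\otimes\Z_p$, and then $O_p$ contains the stabilizer of this lattice. Hence some $\gamma\in\mathbf G(\Q)$ lies in every $O_p$, and $\gamma u_0,\gamma v_0$ is a hyperbolic pair in $M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: destab}}
Let $\omega\neq1$. The groups $H_0(W;\C_\omega)$ and $H_1(W;\C_\omega)$ vanish because $\pi_1(W)=\Z/n$. As the boundary is acyclic, duality shows that $H_3(W;\C_\omega)=0$ and that the intersection form is nonsingular. For $\omega=1$ we have $b_1(W)=0$ and $b_3(W)=c-1$, and the radical of the intersection form has dimension $b_1(\partial W)$. Therefore
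\begin{equation}\label{eq: indices}
2b^\pm_\omega(W)=\chi(W)\pm\sigma_\omega(W)\quad(\omega\neq1),\qquad2b^\pm(W)=\chi(W)+c-2-b_1(\partial W)\pm\sigma(W).
\end{equation}
In particular $\chi(W)\equiv\chi_0\pmod2$. If $\chi(W)\leq\chi_0$, we add copies of $\Stab$. The hypotheses depend only on the stable homeomorphism class of $W$, so by induction it suffices to split off one copy of $\Stab$ when $\chi(W)\geq\chi_0+2$.

We apply Lemma \ref{lem: pair} to the equivariant intersection form on $M=\pi_2(W)=H_2(W;\Lambda)$. We have $M\otimes_\Lambda\C_\omega=H_2(W;\C_\omega)$, so the first condition of the lemma follows from \eqref{eq: indices} and hypotheses (1) and (2).

Let $\F=\Lambda/\mathfrak m$ be a residue field and put $\bar\F=\Lambda/\bar{\mathfrak m}$. Set $\varepsilon_0=\dim H_0(\Z/n;\F)$ and $\varepsilon_1=\dim H_1(\Z/n;\F)=\dim H_2(\Z/n;\F)$. Both numbers vanish if $\F$ is twisted. If $\F$ is untwisted, then $\varepsilon_0=1$ and $\varepsilon_1\leq1$, with $\varepsilon_1=0$ in characteristic $2$. We have
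\[
\dim H_2(W;\F)\geq\chi(W)-\varepsilon_0+\varepsilon_1 .
\]
The left kernel of the intersection pairing $H_2(W;\F)\times H_2(W;\bar\F)\to\F$ is the image of $H_2(\partial W;\F)$, and $\dim H_2(\partial W;\F)=\dim H_1(\partial W;\F)$. By Hopf's exact sequence, the image of $M$ has codimension $\varepsilon_1$ in both $H_2(W;\F)$ and $H_2(W;\bar\F)$. So the Gram matrix of $M$ modulo $\mathfrak m$ has rank at least
\[
\chi(W)-\varepsilon_0-\varepsilon_1-\dim H_1(\partial W;\F).
\]
By hypothesis (3), this is at least $3$, and it is at least $5$ when $\mathfrak m=(2,t-1)$.

Thus $\pi_2(W)$ contains a hyperbolic pair $u,v$. Since $W$ is oriented, $u$ and $v$ are represented by framed immersed spheres with vanishing self-intersection numbers. Finite groups are good, so the sphere embedding theorem \cite{FQ,PRT} represents $u$ by a framed embedded sphere, which meets a framed immersed sphere in the class $v$ transversely in one point. Surgery on the embedded sphere gives a manifold $W_0$ with $W\cong W_0\#(\Stab)$. \qed

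\section{Construction of the blocks}\label{sec: blocks}

\subsection{Strategy}
We start from the $0$-surgeries on two knots with genus two Seifert surfaces, and fill them with negative semidefinite 4-manifolds having fundamental groups $\Z/D$ and $\Z/e$. This only constrains the signatures of the knots at the $D$-th and $e$-th roots of unity, and none of these is very close to $-1$. We then glue the fillings along the thickened surfaces. For suitable Seifert matrices the result is still negative semidefinite, while the signature function of its boundary drops to $-4$ near $-1$.

We write $J_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $J=J_0\oplus J_0$. For a real square matrix $V$ and a unit complex number $\omega$, we set
\[
H_V(\omega):=(1-\omega)V+(1-\bar\omega)V^T .
\]

\subsection{Marked 3-manifolds}
Let $Y$ be a closed connected 3-manifold, and let $\Phi\subseteq Y$ be a closed, oriented, non-separating surface of genus two, with a bicollar $\Phi\times[-1,1]$. Put $U=Y\setminus(\Phi\times(-1,1))$. For $\gamma\in H_1(\Phi;\Q)$, denote by $\gamma^\pm\in H_1(U;\Q)$ the push-offs to $\Phi\times\{\pm1\}$.

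\begin{definition}
The pair $(Y,\Phi)$ is \emph{marked} if both push-off maps are isomorphisms and $1-A$ is invertible, where the \emph{monodromy} $A$ is defined by $\gamma^+=(A\gamma)^-$. We denote by $\phi:H_1(Y)\to\Z$ the intersection number with $\Phi$, and we use $\phi$ to define local systems on $Y$.
\end{definition}

The Mayer--Vietoris sequence shows that a marked manifold has $b_1(Y)=1$ and that the curves on $\Phi$ are rationally null-homologous in $Y$. So there is a rational Seifert form $V(\gamma,\gamma')=\operatorname{lk}(\gamma^+,\gamma')$, and we choose a basis of $H_1(\Phi;\Z)$ in which $V-V^T=J$. Linking the relation $\gamma^+=(A\gamma)^-$ with curves on $\Phi$ gives $V^T=VA$. Hence $V$ is invertible, and
\begin{equation}\label{eq: monodromy}
A=1-V^{-1}J,\qquad H_V(\omega)=(1-\omega)V(1-\bar\omega A).
\end{equation}
By the twisted Mayer--Vietoris sequence, $H_*(Y;\C_\omega)=0$ whenever $H_V(\omega)$ is nonsingular.

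Every nonsingular integer matrix $V$ with $V-V^T=J$ is the Seifert matrix of a knot in $S^3$. The $0$-surgery on this knot, with the capped-off Seifert surface, is a marked manifold which we denote by $Y(V)$. In this case $H_1(U;\Z)=\Z^4$, and the push-off maps have matrices $V^T$ and $V$.

The following lemma is Viro's computation \cite{Viro} with rational linking numbers; compare \cite{CK}.

\begin{lem}\label{lem: signature}
Let $(Y,\Phi)$ be marked, with Seifert form $V$. Suppose that $Y=\partial W$ and that $\phi$ modulo $n$ extends to $H_1(W)\to\Z/n$. Then $\sigma_\omega(W)-\sigma(W)=\sign H_V(\omega)$ for every $n$-th root of unity $\omega$.
\end{lem}
\begin{proof}
The left side does not depend on $W$, since it vanishes for closed manifolds. Choose a simply connected 4-manifold $N$ with boundary $Y$. Let $N_0$ be obtained from $N$ by identifying $(p,s)$ with $(p,-s)$ for $p\in\Phi$ and $\frac12\leq s\leq1$. This is the exterior of a pushed-in copy of $\Phi$. Its boundary consists of $Y$ and $\Phi\times S^1$, and $\phi$ extends over it. We fill $\Phi\times S^1$ with the product of a handlebody and a circle, all of whose signatures vanish. It is then enough to compute the signatures of $N_0$.

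There is an exact sequence
\[
H_2(N;\C)\to H_2(N_0;\C_\omega)\to H_1(\Phi;\C)\to0 .
\]
For a curve $\gamma\subseteq\Phi$ and $\frac12<s<1$, choose rational chains $\Delta_\gamma^\pm$ in a collar of $\partial N$, bounded by $\gamma\times\{\pm s\}$. Up to replacing $\omega$ with $\bar\omega$, the twisted cycle $\Delta_\gamma^+-\bar\omega\Delta_\gamma^-$ maps to $\gamma$. These cycles are orthogonal to the image of $H_2(N;\C)$, which is supported away from the collar. To intersect two of them, put $\gamma$ at height $s$ and $\gamma'$ at height $s'<s$. Intersection numbers in the collar are linking numbers in $Y$, so
\[
\Delta^+_\gamma\cdot\Delta^+_{\gamma'}=\Delta^+_\gamma\cdot\Delta^-_{\gamma'}=V(\gamma,\gamma'),\qquad\Delta^-_\gamma\cdot\Delta^-_{\gamma'}=\Delta^-_\gamma\cdot\Delta^+_{\gamma'}=V(\gamma',\gamma).
\]
The Gram matrix of these cycles is therefore $H_V(\omega)$, and $\sigma_\omega(N_0)=\sigma(N)+\sign H_V(\omega)$. This holds for $\omega=1$ as well, where $H_V(1)=0$.
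\end{proof}

The gluing in the next construction is the one underlying Meyer's signature cocycle \cite{Meyer} and the excision cobordisms of Floer theory \cite{KrM}.

\begin{constr}\label{constr: G}
Let $V_1,V_2$ be nonsingular integer matrices with $V_i-V_i^T=J$, and assume that the symmetric matrix
\[
Q:=V_1+V_2^T=V_1^T+V_2
\]
is nonsingular. Identify the surfaces in $Y(V_1)$ and $Y(V_2)$ by an orientation preserving homeomorphism which matches the chosen bases. Given 4-manifolds $W_i$ with $\partial W_i=Y(V_i)$, we define
\[
G:=W_1\cup_{\Phi\times[-1,1]}W_2,
\]
where $(p,s)\in Y(V_1)$ is glued to $(p,-s)\in Y(V_2)$. The boundary $Y=U_1\cup U_2$ of $G$ contains the surface $\Phi\times\{1\}\subseteq\partial U_1$, which we again call $\Phi$.
\end{constr}

\begin{lem}\label{lem: G}
In Construction \ref{constr: G} the following hold.
\begin{enumerate}
\item The pair $(Y,\Phi)$ is marked, and its Seifert form $V_{12}$ satisfies
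\begin{equation}\label{eq: product}
V_{12}^{-1}=V_1^{-1}+V_2^{-1}-V_2^{-1}JV_1^{-1}.
\end{equation}
\item For every residue field $\F$ we have $\dim H_1(Y;\F)\leq5$.
\item If $b_1(W_i)=b^+(W_i)=0$ for $i=1,2$ and $Q$ is negative definite, then $b^+(G)=0$.
\item If $W_1$ and $W_2$ are spin and $V_1\equiv V_2\pmod2$, then $G$ is spin.
\end{enumerate}
\end{lem}
\begin{proof}
Point 1. Cutting $Y$ along $\Phi$ leaves $U_1$ followed by $U_2$. So the push-off maps are isomorphisms and the monodromy is $A_2A_1$. By \eqref{eq: monodromy},
\[
(1-A_2A_1)J^{-1}=V_1^{-1}+V_2^{-1}-V_2^{-1}JV_1^{-1}=V_2^{-1}QV_1^{-1}.
\]
This matrix is invertible, and it equals $V_{12}^{-1}$ by \eqref{eq: monodromy}.

Point 2. The local system is trivial on $U_1$ and on $U_2$. Consider the Mayer--Vietoris sequence with coefficients in $\F$:
\[
H_1(\Phi\sqcup\Phi)\to H_1(U_1)\oplus H_1(U_2)\to H_1(Y)\to H_0(\Phi\sqcup\Phi)\to H_0(U_1)\oplus H_0(U_2).
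\]
The second term has dimension $8$. The first map has rank at least $4$: its first component is onto, since $V_1-V_1^T$ is unimodular. The kernel of the last map has dimension at most $1$.

Point 3. For a curve $\gamma\subseteq\Phi$, let $\Delta^i_\gamma$ be a rational chain in a collar of $\partial W_i$ bounded by a copy of $\gamma$ in the gluing region. The cycles $\Delta^1_\gamma-\Delta^2_\gamma$ and the images of $H_2(W_1;\Q)$ and $H_2(W_2;\Q)$ give three mutually orthogonal subspaces which span $H_2(G;\Q)$. The gluing reverses heights, so the computation in Lemma \ref{lem: signature} shows that the Gram matrix of these cycles is $V_1+V_2^T=Q$.

Point 4. One spin structure of $Y(V_i)$ agrees with that of $S^3$ on the knot exterior. It induces on $\Phi$ the spin structure with quadratic form $\gamma\mapsto V_i(\gamma,\gamma)\bmod2$. The other one differs from it by $\phi$, so it has the same restriction to $\Phi$. Hence the spin structures of $W_1$ and $W_2$ agree on the gluing region.
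\end{proof}

\subsection{Technical lemmas}
We first produce the fillings, and then the Seifert matrices.

\begin{lem}\label{lem: caps}
Let $n\geq3$ be odd, and let $V$ be a nonsingular integer matrix with $V-V^T=J$. Assume that $H_V(\omega)$ is nonsingular of signature $-2$ for every $n$-th root of unity $\omega\neq1$. Then $Y(V)$ bounds a connected spin 4-manifold $W$ with
\[
\pi_1(W)=\Z/n,\qquad b^+(W)=0,\qquad\chi(W)\leq12,
\]
such that the inclusion of the boundary induces $\phi$ modulo $n$.
\end{lem}
\begin{proof}
Choose a spin structure on $Y=Y(V)$. Its class in $\Omega_3^{\mathrm{Spin}}(B\Z/n)\cong\Z/n$ comes from $\Omega_3^{\mathrm{Spin}}(B\Z)\cong\Z/2$, so it vanishes. Surgery on a connected null-bordism gives a spin filling $W$ with $\pi_1(W)=\Z/n$. After connected sums with copies of Freedman's $E_8$ manifold, with either orientation, we may assume that $-10\leq\sigma(W)\leq-3$.

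We apply Proposition \ref{prop: destab} with $\chi_0=2-\sigma(W)$, so that $5\leq\chi_0\leq12$. The boundary is $\C_\omega$-acyclic for $\omega\neq1$, and Lemma \ref{lem: signature} gives $\sigma_\omega(W)=\sigma(W)-2=-\chi_0$. This proves (1). Condition (2) is an equality, because $c=b_1(Y)=1$. If $\F$ is twisted, then $H_1(Y;\F)$ is a quotient of $H_1(U;\F)=\F^4$. If $\F$ is untwisted, then $H_1(Y;\F)=\F$. So (3) holds too. The resulting manifold has $b^+=0$ by \eqref{eq: indices}.
\end{proof}

For a unit complex number $\omega\neq1$, define $\eta=\eta(\omega)\in[0,\frac12)$ by $\omega=\exp(2\pi i(\frac12\pm\eta))$.

\begin{lem}\label{lem: matrices}
Let $0<\kappa<\delta<\frac14$, and let $\Omega$ be a finite set of unit complex numbers $\omega\neq1$ with $\eta(\omega)\notin\{\delta-\kappa,\delta,\delta+\kappa\}$. There are nonsingular integer matrices $V_1\equiv V_2\pmod2$ with $V_i-V_i^T=J$ such that
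\begin{enumerate}
\item $Q=V_1+V_2^T$ is negative definite;
\item if $\omega\in\Omega$ and $\eta>\delta$, then $H_{V_1}(\omega)$ and $H_{V_2}(\omega)$ are nonsingular of signature $-2$;
\item if $\omega\in\Omega$ and $V_{12}$ is defined by \eqref{eq: product}, then $H_{V_{12}}(\omega)$ is nonsingular, of signature
\begin{equation}\label{eq: profile}
\begin{cases}-4,&\eta<\delta-\kappa,\\ -2,&\delta-\kappa<\eta<\delta+\kappa,\\ 0,&\eta>\delta+\kappa.\end{cases}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1:} \emph{A rational model.} Put $\alpha=\tan\pi\delta$ and $\beta=\sin\pi\kappa/\cos\pi\delta$, so that $0<\beta<1$. Since $\Omega$ is finite, we may perturb $\delta$ and $\kappa$ to make $\alpha$ and $\beta$ rational. Define
\[
B=-\alpha I+J_0,\qquad V_*=\begin{pmatrix}B&0\\2\beta J_0&B\end{pmatrix}.
\]
Up to complex conjugation, $H_V(\omega)$ is a positive multiple of $(V+V^T)-i\tau(V-V^T)$, where $\tau=\tan\pi\eta$. We compute on the eigenspace where $J_0=i\varepsilon$, for $\varepsilon=\pm1$. For $V=B$ we find the number $2(\varepsilon\tau-\alpha)$. So $H_B(\omega)$ is nonsingular of signature $0$ when $\eta>\delta$. For $V=V_*$ we find the matrix
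\[
2\begin{pmatrix}\varepsilon\tau-\alpha&\varepsilon\beta(\tau-i)\\ \varepsilon\beta(\tau+i)&\varepsilon\tau-\alpha\end{pmatrix},
\]
whose eigenvalues are
\[
2\Big(\varepsilon\tau-\alpha\pm\beta\sqrt{1+\tau^2}\Big)=\frac{2\big(\sin\pi(\varepsilon\eta-\delta)\pm\sin\pi\kappa\big)}{\cos\pi\delta\,\cos\pi\eta}.
\]
For $\varepsilon=-1$ both are negative, because $\kappa<\eta+\delta<1-\kappa$. For $\varepsilon=1$ they have the signs of $\eta-\delta\pm\kappa$. Hence, for $\omega\in\Omega$, the matrix $H_{V_*}(\omega)$ is nonsingular with signature \eqref{eq: profile}.

Since $\beta<1$, the skew matrix $V_*-V_*^T$ is nonsingular, and so it is congruent to $J$ over $\Q$. Thus there are rational $4\times2$ matrices $P_1^*,P_2^*$, forming an invertible matrix $(P_1^*\ P_2^*)$, with
\[
(P_i^*)^TJP_i^*=2J_0,\qquad(P_2^*)^TJP_1^*=2\beta J_0 .
\]

\textbf{Step 2:} \emph{Integral approximation.} Write $P_i^*=\Gamma_i\left(\begin{smallmatrix}T_i\\0\end{smallmatrix}\right)$ with $\Gamma_i\in\mathrm{GL}_4(\Z)$ and $T_i\in\mathrm{GL}_2(\Q)$. For a positive integer $N$ which clears the denominators of $T_1$ and $T_2$, put
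\[
P_i:=\Gamma_i\begin{pmatrix}T_i\\N^{-1}I\end{pmatrix}.
\]
The columns of $NP_i$ are a basis of a direct summand of $\Z^4$. Therefore $S\mapsto(NP_i)^TS(NP_i)$ maps the symmetric integer $4\times4$ matrices onto the symmetric integer $2\times2$ matrices. Fix an integer matrix $V_0$ with $V_0-V_0^T=J$. We can then choose $V_i'=V_0+2S_i$, with $S_i$ symmetric and integral, so that the symmetric part of $(NP_i)^TV_i'(NP_i)$ differs from $-\alpha N^2I$ by at most $1$ in each entry. Define
\[
B_i:=P_i^TV_i'P_i,\qquad V_\infty:=\begin{pmatrix}B_1&0\\P_2^TJP_1&B_2\end{pmatrix},\qquad P:=(P_1\ P_2).
\]
As $N\to\infty$ we have $P_i\to P_i^*$. The symmetric part of $B_i$ tends to $-\alpha I$, and its skew part $\frac12P_i^TJP_i$ tends to $J_0$. So $B_i\to B$ and $V_\infty\to V_*$. Fix $N$ so large that $P$, $B_1$ and $B_2$ are invertible and that, for $\omega\in\Omega$, the conclusions of Step 1 hold with $B_i$ and $V_\infty$ in place of $B$ and $V_*$.

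\textbf{Step 3:} \emph{Adding large negative forms.} Let $Z_i$ be a positive semidefinite symmetric integer matrix whose kernel is spanned by the columns of $P_i$. For a large integer $L$, we set
\[
V_i:=V_i'-2LZ_i .
\]
Then $V_i-V_i^T=J$ and $V_i\equiv V_0\pmod2$. The kernels of $Z_1$ and $Z_2$ are transverse, so $Z_1+Z_2$ is positive definite. This gives (1) for large $L$.

In a basis which extends the columns of $P_i$, the form $V_i$ has upper left block $B_i$. Only its lower right block depends on $L$, through $-L$ times a positive definite matrix. Taking Schur complements, we see that $V_i$ is invertible for large $L$ and that
\[
V_i^{-1}\longrightarrow P_iB_i^{-1}P_i^T\qquad\text{as }L\to\infty .
\]
In the same way, $H_{V_i}(\omega)=H_{V_i'}(\omega)-2L|1-\omega|^2Z_i$ is nonsingular of signature $\sign H_{B_i}(\omega)-2$ for large $L$, whenever $H_{B_i}(\omega)$ is nonsingular. This gives (2).

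Finally, the right side of \eqref{eq: product} converges to
\[
P_1B_1^{-1}P_1^T+P_2B_2^{-1}P_2^T-P_2B_2^{-1}(P_2^TJP_1)B_1^{-1}P_1^T=PV_\infty^{-1}P^T .
\]
Hence $P^TV_{12}P\to V_\infty$, and (3) holds for large $L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: blocks}}
Let $\Omega$ be the set of $d$-th roots of unity other than $1$. A root of level $k$ has $\eta=k/2d$. Take $V_1$ and $V_2$ from Lemma \ref{lem: matrices} with
\[
\delta=\frac{e-\frac12}{2d},\qquad\kappa=\frac{e-\ell-1}{2d},\qquad\text{so that}\qquad\delta-\kappa=\frac{\ell+\frac12}{2d},\qquad\delta+\kappa=\frac{2e-\ell-\frac32}{2d}.
\]
Since $D>e$ are odd, every nontrivial $D$-th or $e$-th root of unity has $\eta\geq\frac1{2D}=\frac e{2d}>\delta$. So Lemma \ref{lem: caps} gives fillings $W_1$ of $Y(V_1)$ and $W_2$ of $Y(V_2)$, with fundamental groups $\Z/D$ and $\Z/e$. Let $G$ be the manifold of Construction \ref{constr: G}, and let $Y=\partial G$. By Lemma \ref{lem: G}, the manifold $G$ is spin, $b^+(G)=0$, and property (3) holds.

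Loops in $\Phi$ and in $U_i$ are trivial in $\pi_1(W_i)$. Hence
\[
\pi_1(G)=\langle a,b\mid a^D,\ b^e\rangle,
\]
and the image of $\pi_1(Y)$ is generated by the class $ab$ of a loop which runs once through $U_1$ and once through $U_2$. As $D$ and $e$ are coprime, $ab$ normally generates $\pi_1(G)$. This is property (1). We identify $H_1(G)$ with $\Z/d$ by sending $ab$ to $1$; on $Y$ this restricts to $\phi$ modulo $d$.

We have $\chi(G)=\chi(W_1)+\chi(W_2)+2\leq26$. Moreover $b_1(G)=b_3(G)=0$, and the radical of the intersection form has dimension $b_1(Y)=1$. So $\chi(G)=2+b^-(G)=2-\sigma(G)$, which proves property (2).

Finally, let $\omega\in\Omega$. The matrix $H_{V_{12}}(\omega)$ is nonsingular, so $Y$ is $\C_\omega$-acyclic. By Lemma \ref{lem: signature} and property (2),
\[
\frac{\chi(G)+\sigma_\omega(G)}2=1+\frac12\sign H_{V_{12}}(\omega).
\]
Since $k$ and $\ell$ are odd, property (4) follows from \eqref{eq: profile}. \qed

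\begin{rem}
By van Kampen's theorem, the complement of the surface constructed in Theorem \ref{thm: A} has fundamental group
\[
\langle\,\mu,a_1,b_1,\dots,a_m,b_m\mid\mu^d=a_i^D=b_i^e=1,\ a_ib_i=\mu\,\rangle .
\]
This is the amalgam of $m$ copies of the $(D,e,d)$ triangle group along the cyclic subgroup generated by the meridian $\mu$.
\end{rem}

\end{document}
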